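# Short proofs of Hadamard's inequality in the mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bevan, Kružík and Valdman asked for which weights $f$ the integral $\int |\nabla\varphi|^n+f\det\nabla\varphi$ is nonnegative for all $\varphi$ vanishing on the boundary. Their main result treats insulated weights, point-contact weights and two-valued weights. We prove all three parts using Stokes' theorem, the inequalities of Hadamard and Poincaré, and two explicit families of test maps. The insulation proof needs no symmetry and works in every dimension. We also prove their conjectured bound for thin insulating layers, and find the exact width at which a layer supports the extreme values $f=\pm4$.

## 1. Results

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be bounded and open, and let $f\in L^\infty(\Omega)$. Write $|A|$ for the Frobenius norm and put $c_n=n^{n/2}$. Hadamard's inequality in the mean is the statement
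$$
I_f(\varphi):=\int_\Omega |\nabla\varphi|^n+f\det\nabla\varphi\ \ge 0
\qquad\text{for all }\varphi\in W^{1,n}_0(\Omega;\mathbb R^n).
\tag{HIM}
$$

For $a,b,h>0$, the *strip* $S(a,b,h)$ is the rectangle $\Omega=(-a-b,a+b)\times(-h/2,h/2)$, divided into
$$
E_-=\Omega\cap\{x<-b\},\qquad E_0=\Omega\cap\{|x|<b\},\qquad E_+=\Omega\cap\{x>b\}.
$$

A measurable set $E$ *has a normal at* $x_0$ if, as $\varepsilon\to0$, the functions $\chi_E(x_0+\varepsilon\,\cdot)$ converge in $L^1_{\rm loc}$ to the indicator of a half-space whose boundary contains $0$. This is the regularity property used in [1, Proposition 3.4].

The following theorem contains the main result of [1], which is stated there as Propositions 4.5, 4.8(b) and 3.4.

**Theorem 1.**

**(A) Insulation.** *Suppose that $\Omega$ is, up to a null set, the disjoint union of a connected Lipschitz domain $E_0$ and two measurable sets $E_+,E_-$ at positive distance from each other. Then there is $\gamma>0$ such that (HIM) holds for $f=c(\chi_{E_+}-\chi_{E_-})$ whenever $|c|\le c_n+\gamma$. For the strip $S(a,b,h)$ one can take*
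$$\gamma=\frac{2\pi b}{\pi b+h}.$$

**(B) Point contact.** *Let $\Omega=(-1,1)^2$, $Q_1=(0,1)^2$ and $Q_3=(-1,0)^2$. Then (HIM) holds for $f=c(\chi_{Q_3}-\chi_{Q_1})$ if and only if $|c|\le\sqrt8$.*

**(C) Two values.** *Suppose that $E\subset\Omega$ has a normal at some point of $\Omega$. Then (HIM) holds for $f=M\chi_E$ if and only if $|M|\le2c_n$.*

For strips we prove more.

**Theorem 2.** *Let $f=c(\chi_{E_+}-\chi_{E_-})$ on $S(a,b,h)$.*

1. *(HIM) holds if $|c|\le 2+2\min(1,b/a)$.*
2. *(HIM) fails if $|c|>4$. For fixed $a,h$ and $|c|>2$, it fails for all sufficiently small $b$.*
3. *For $|c|=4$, (HIM) holds if and only if $b\ge a$.*

### Previous results and proofs

**Insulation.** In [1], part (A) is proved for $S(\frac12,\frac12,1)$ with an unspecified $\gamma>0$. Numerical evidence there indicates that the method reaches $|c|=\sqrt5$. The proof uses harmonic replacement, a Schwarz–Christoffel map and a comparison of $H^{1/2}$ seminorms.

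The simplest earlier proof I know is in the same authors' 2026 paper [3, Theorem 2.1]. It reaches the sharp constant $4$ on that strip by symmetrisation, reflection, a cofactor identity and completion of a square.

For the thinner strips $S(\frac12,\frac1{2k},1)$, $k\in\mathbb N$, [3, Proposition 2.10] gives the constant $1-k^{-1}+(1+6k^{-1}+k^{-2})^{1/2}$. The larger constant $2+2/k$ is conjectured in [3, Remark 2.9].

**Point contact.** The proof of (B) in [1] uses harmonic replacement in the four quadrants. Sharpness takes two further lemmas, involving Fourier series, a contour integral and logarithmic energy asymptotics.

**Two values.** In [1], part (C) is deduced from a theorem on quasiconvexity at the boundary, due for $n=2$ to Mielke and Sprenger [4]. The steps are explicit estimates for a truncated inversion, a reflection, a change of domain and a blow-up.

Applications are given in [2]. Further examples are announced in the thesis [6], of which I have seen only the abstract. The comparisons in this paper are with [1–3].

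### What is new

- Part (A) is proved by multiplying one component of $\varphi$ by a cut-off function. This needs neither the complex analysis of [1] nor the symmetrisation and reflection of [3]. It also extends the result to all dimensions and to general shapes. On $S(\frac12,\frac12,1)$ it gives $|c|\le 2+2\pi/(\pi+2)\approx3.22$.
- Part (B) is proved by one boundary identity, and its sharpness by one test map with separated variables. No boundary value problem is solved and no series appears.
- Part (C) keeps the inversion used in [1], but a single application of dominated convergence replaces the estimates and the intermediate propositions.
- Theorem 2(1) proves the conjecture in [3, Remark 2.9], for all real widths. Its proof adds a stretch to the reflection of [3], and includes the sharp constant $4$ of that paper.
- The "only if" half of Theorem 2(3) is new. The "if" half was conjectured in [1, Section 5.1] and also follows from the argument of [3].

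Theorem 2(2) is known [1, 3] and is included for completeness. No result of [1–4] is used below.

## 2. Standard facts

For a measurable set $E$, write
$$
D_E(\varphi)=\int_E|\nabla\varphi|^n,\qquad J_E(\varphi)=\int_E\det\nabla\varphi .
$$

The arithmetic–geometric mean inequality for the squared singular values gives Hadamard's pointwise inequality $c_n|\det A|\le|A|^n$. Hence
$$
c_n|J_E(\varphi)|\le D_E(\varphi). \tag{1}
$$

If $\psi:\Omega\to\mathbb R^n$ is Lipschitz and its last component has compact support in $\Omega$, then
$$
J_\Omega(\psi)=0. \tag{2}
$$
For smooth $\psi$ this is Stokes' theorem for the compactly supported form $\psi^n\,d\psi^1\wedge\dots\wedge d\psi^{n-1}$. The Lipschitz case follows by mollification.

We use two forms of Poincaré's inequality:

- On a bounded connected Lipschitz domain, $\|u-m\|_{L^n}\le C\|\nabla u\|_{L^n}$, where $m$ is the mean of $u$.
- On an interval of length $h$, $\|u\|_{L^2}\le(h/\pi)\|u'\|_{L^2}$ if $u$ vanishes at both ends.

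Since $I_f$ is continuous on $W_0^{1,n}$, we always take $\varphi\in C_c^\infty(\Omega;\mathbb R^n)$ when proving (HIM). By (2), adding a constant to $f$ does not change $I_f$. Changing the sign of one component of $\varphi$ shows that (HIM) holds for $f$ if and only if it holds for $-f$.

## 3. Insulation: proof of Theorem 1(A)

Put $\Delta=J_{E_+}(\varphi)-J_{E_-}(\varphi)$, so that $I_f(\varphi)=D_\Omega(\varphi)+c\Delta$. By (1),
$$
c_n|\Delta|\le D_{E_+\cup E_-}(\varphi). \tag{3}
$$
We show that the energy in $E_0$ also controls $\Delta$.

Fix a Lipschitz function $\eta:\mathbb R^n\to[-1,1]$ with $\eta=\pm1$ on $E_\pm$. For a constant $m$, set
$$
\psi=\big(\eta\,(\varphi^1-m),\ \varphi^2,\dots,\varphi^n\big).
$$
Then $\det\nabla\psi=\pm\det\nabla\varphi$ almost everywhere on $E_\pm$. So (2) says that
$$
\Delta=-J_{E_0}(\psi). \tag{4}
$$

Let $m$ be the mean of $\varphi^1$ on $E_0$. The product rule and Poincaré's inequality give $D_{E_0}(\psi)\le K D_{E_0}(\varphi)$, with $K$ independent of $\varphi$. By (1) and (4),
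$$
\gamma|\Delta|\le D_{E_0}(\varphi) \tag{5}
$$
with $\gamma=c_n/K$. Adding (3) and (5) gives $(c_n+\gamma)|\Delta|\le D_\Omega(\varphi)$, as required.

For the explicit constant on the strip, write $\varphi=(u,v)$, and take $m=0$ and $\eta=x/b$ on $E_0$. With norms in $L^2(E_0)$, Poincaré's inequality on vertical segments gives $\|u\|\le(h/\pi)\|\nabla u\|$. So (4) yields
$$
|\Delta|\le\|\nabla(\eta u)\|\,\|\nabla v\|
\le\Big(1+\frac h{\pi b}\Big)\|\nabla u\|\,\|\nabla v\|
\le\frac{\pi b+h}{2\pi b}\,D_{E_0}(\varphi).
$$
This is (5) with the stated $\gamma$. ∎

## 4. Point contact: proof of Theorem 1(B)

Let $U\subset\mathbb R^2$ be a rectangle. For smooth $p,q:\overline U\to\mathbb R^2$, define the symmetric bilinear form
$$
B(p,q)=\int_U\operatorname{cof}\nabla p:\nabla q
=\int_U dp^1\wedge dq^2+dq^1\wedge dp^2 .
$$
Since $|\operatorname{cof}A|=|A|$ for $2\times2$ matrices,
$$
B(p,p)=2J_U(p),\qquad |B(p,q)|\le D_U(p)^{1/2}D_U(q)^{1/2}. \tag{6}
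$$
By Stokes' theorem, $B(p,q)=\oint_{\partial U}p^1dq^2+q^1dp^2$. Therefore
$$
B(p,q)=0\quad\text{if on each side of $U$ either $p\equiv0$ or $q\equiv0$.} \tag{7}
$$

### Sufficiency

Fold the four quadrants onto $U=Q_1$ by setting
$$
\varphi_1=\varphi(x,y),\quad \varphi_2=\varphi(-x,y),\quad
\varphi_3=\varphi(-x,-y),\quad \varphi_4=\varphi(x,-y).
$$
On $x=0$ we have $\varphi_1=\varphi_2$ and $\varphi_3=\varphi_4$. On $y=0$ we have $\varphi_1=\varphi_4$ and $\varphi_3=\varphi_2$. On the other two sides all four maps vanish. Thus
$$
\varphi_1+\varphi_3=\varphi_2+\varphi_4\quad\text{on }\partial U.
$$

Put $p=\varphi_1-\varphi_3$ and $q=\varphi_1+\varphi_2+\varphi_3+\varphi_4$. By (7) and (6),
$$
B(p,q)=2B(\varphi_1-\varphi_3,\varphi_1+\varphi_3)
=4\big(J_{Q_1}(\varphi)-J_{Q_3}(\varphi)\big).
$$
Consequently
$$
\sqrt8\,\big|J_{Q_1}(\varphi)-J_{Q_3}(\varphi)\big|
=\frac{|B(p,q)|}{\sqrt2}
\le\frac{D_U(p)}2+\frac{D_U(q)}4
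\le\sum_{i=1}^4D_U(\varphi_i)=D_\Omega(\varphi).
$$
The last inequality holds because $(1,0,-1,0)/\sqrt2$ and $(1,1,1,1)/2$ are orthonormal in $\mathbb R^4$. This proves (HIM) for $|c|\le\sqrt8$.

### Necessity

Use the coordinates $x+iy=e^{s+i\theta}$. They are conformal and preserve orientation, so $I_f$ has the same form in $(s,\theta)$ as in $(x,y)$.

The weight $f=f(\theta)$ has mean zero. Hence there is a $2\pi$-periodic Lipschitz function $F$ with $F'=-f/2$. Fix $g\in C_c^\infty((-\infty,0))$ with $\int (g')^2=1$, and for $\varepsilon>0$ let
$$
\varphi=\big(\varepsilon^{-1}g(\varepsilon s),\ g'(\varepsilon s)F(\theta)\big).
$$
This map is Lipschitz and has compact support in the punctured unit disc. With $g'$ and $g''$ evaluated at $\varepsilon s$,
$$
\nabla_{s,\theta}\varphi=
\begin{pmatrix} g'&0\\ \varepsilon g''F& g'F'\end{pmatrix}.
$$
Since $1+(F')^2+fF'=1-f^2/4$ and $\int_0^{2\pi}f^2\,d\theta=\pi c^2$, we obtain
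$$
\varepsilon I_f(\varphi)
=\int_0^{2\pi}\Big(1-\frac{f^2}4\Big)d\theta
+\varepsilon^2\int_{\mathbb R}(g'')^2\int_0^{2\pi}F^2
=\frac\pi4(8-c^2)+O(\varepsilon^2).
$$
If $|c|>\sqrt8$, this is negative for small $\varepsilon$. ∎

The same computation applies to any bounded weight $f(\theta)$, after subtracting its mean. It shows that (HIM) near the origin forces the variance of $f$ on the circle to be at most $4$. The point-contact weight has variance $c^2/2$, which explains the constant $\sqrt8$.

## 5. Two values: proof of Theorem 1(C)

If $|M|\le2c_n$, then $|f-M/2|\le c_n$. So $I_f=I_{f-M/2}\ge0$ by Hadamard's pointwise inequality.

For the converse we may assume that $M>2c_n$. After a rigid motion, $0\in\Omega$ and $\chi_E(\varepsilon\xi)\to\chi_H(\xi)$ almost everywhere along a sequence $\varepsilon\to0$, where $H=\{\xi_n>0\}$. Define
$$
\Psi(\xi)=\frac{Y}{|Y|^2},\qquad Y=(\xi_1,\dots,\xi_{n-1},\,1+|\xi_n|).
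$$
The derivative of $Y\mapsto Y/|Y|^2$ is $|Y|^{-2}$ times a reflection. Therefore
$$
|\nabla\Psi|^n=c_n|Y|^{-2n},\qquad
\det\nabla\Psi=-\operatorname{sgn}(\xi_n)\,|Y|^{-2n}.
$$
The number $L=\int_H|Y|^{-2n}\,d\xi$ is finite and positive.

Choose $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $0$, and put
$$
\varphi_\varepsilon(x)=\eta(x)\Psi(x/\varepsilon),\qquad
\psi_\varepsilon(\xi)=\varphi_\varepsilon(\varepsilon\xi)=\eta(\varepsilon\xi)\Psi(\xi).
$$
On any bounded set, $\psi_\varepsilon=\Psi$ for small $\varepsilon$. For $\varepsilon\le1$, the quantity $\varepsilon|Y|$ is uniformly bounded on the support of $\psi_\varepsilon$. Hence
$$
|\nabla\psi_\varepsilon|\le C\big(|Y|^{-2}+\varepsilon|Y|^{-1}\big)\le C'|Y|^{-2}.
$$
By scaling and dominated convergence,
$$
I_f(\varphi_\varepsilon)
=\int_{\mathbb R^n}|\nabla\psi_\varepsilon|^n+M\chi_E(\varepsilon\xi)\det\nabla\psi_\varepsilon\,d\xi
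\ \longrightarrow\ (2c_n-M)L<0 .
$$
So (HIM) fails. This completes the proof of Theorem 1. ∎

### Two companion statements from [1]

*Quasiconvexity at the boundary* [1, Proposition 3.1]. Let $\Omega=(-1,1)^n$ and $Q^+=\Omega\cap H$. The limit above, taken over $H$ alone, gives
$$D_{Q^+}(\varphi_\varepsilon)+cJ_{Q^+}(\varphi_\varepsilon)\to(c_n-c)L.$$
Combine this with (1) and a sign change of one component. It follows that $D_{Q^+}+cJ_{Q^+}$ is nonnegative on all maps vanishing on $\partial Q^+\setminus\{x_n=0\}$ if and only if $|c|\le c_n$.

*Point contact with a symmetric trace* [1, Proposition 4.8(a)]. In Section 4, suppose also that $\varphi(0,y)=\varphi(0,-y)$. Then $\varphi_1=\varphi_4$ and $\varphi_3=\varphi_2$ on all of $\partial U$. By (6) and (7),
$$4|J_{Q_1}(\varphi)|=2|B(\varphi_1,\varphi_4)|\le D_U(\varphi_1)+D_U(\varphi_4),$$
and likewise $4|J_{Q_3}(\varphi)|\le D_U(\varphi_3)+D_U(\varphi_2)$. So $I_f\ge0$ for $|c|\le4$ on such maps and on their $W^{1,2}$ limits. The constant $4$ is sharp, by Theorem 1(C) in a small disc centred at $(\frac12,0)$.

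## 6. Strips: proof of Theorem 2

**Part 1.** Let $t=\min(1,b/a)$, $U=E_+$ and $V=E_0\cap\{x>0\}$. On $U$ define
$$\tilde\varphi(x,y)=\varphi\big(b-t(x-b),\,y\big).$$
Since $t\le1$ and $ta\le b$, a change of variables gives $D_U(\tilde\varphi)\le t^{-1}D_V(\varphi)$.

We have $\tilde\varphi=\varphi$ on the side $x=b$ of $U$, and $\varphi=0$ on the other three sides. By (6) and (7),
$$
4|J_U(\varphi)|=2|B(\varphi,\tilde\varphi)|\le D_U(\varphi)+t^{-1}D_V(\varphi).
$$
Multiply by $t$, and add $1-t$ times the inequality $2|J_U(\varphi)|\le D_U(\varphi)$. This gives
$$
(2+2t)\,|J_U(\varphi)|\le D_U(\varphi)+D_V(\varphi). \tag{8}
$$
Adding the mirror-image estimate for $E_-$ proves (HIM).

For $a=\frac12$, $b=\frac1{2k}$ and $h=1$, estimate (8) gives the half-strip inequality conjectured in [3, Remark 2.9]. Indeed, every map admissible there extends evenly to the whole strip.

**Part 2.** If $|c|>4$, apply Theorem 1(C) in a small disc centred at $(b,0)$.

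Now let $|c|>2$. For $b=0$ the weight takes two values and has a jump of size $2|c|>4$. Theorem 1(C) gives a smooth $\varphi$, compactly supported in $(-a,a)\times(-h/2,h/2)$, with $I_f(\varphi)<0$. This $\varphi$ is admissible for every $b\ge0$, and $I_f(\varphi)$ is continuous in $b$. So it stays negative for small $b$.

**Part 3.** The case $b\ge a$ is contained in Part 1. Let $b<a$. We may assume that $c=4$ and, after a dilation, that $h=\pi$.

Identify $\mathbb R^2$ with $\mathbb C$. On $R=\{z=s+iy:\ 0<s<a,\ |y|<\pi/2\}$ define
$$
w(z)=e^{N\sinh z}-\overline{e^{-N\sinh z}},\qquad N>0.
$$
The function $\sigma=\operatorname{Re}\sinh z=\sinh s\cos y$ is positive in $R$. It vanishes on the three sides $s=0$ and $y=\pm\pi/2$, so $w$ vanishes there too. Moreover,
$$
|w_z|=N|\cosh z|\,e^{N\sigma},\qquad |w_{\bar z}|=N|\cosh z|\,e^{-N\sigma}. \tag{9}
$$

Define a map on the strip by
$$\varphi(x,y)=w\big(a-\big||x|-b\big|+iy\big).$$
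It is Lipschitz and vanishes on $\partial\Omega$. On $E_-$ it is a translate of $w$, and on $E_+$ it is a reflected copy of $w$. On each half of $E_0$ it is a translated or reflected copy of $w|_{R\setminus R_0}$, where $R_0=R\cap\{s<a-b\}$. The rectangle $R_0$ is nonempty because $b<a$.

Using $|\nabla w|^2=2|w_z|^2+2|w_{\bar z}|^2$ and $\det\nabla w=|w_z|^2-|w_{\bar z}|^2$, we find
$$
\tfrac12 I_f(\varphi)=2D_R(w)-4J_R(w)-D_{R_0}(w)
\le 8\int_R|w_{\bar z}|^2-2\int_{R_0}|w_z|^2 .
$$
Divide by $N^2$ and let $N\to\infty$. By (9), the first term on the right stays bounded and the second tends to $-\infty$. So $I_f(\varphi)<0$ for large $N$. ∎

## Credit for the methods

The inversion in Section 5 comes from [1]. The fold in Section 4 refines the even/odd splitting used there. Identity (7) is classical, and its use with a reflection in the strip problem is due to [3, Lemma 2.2 and Remark 2.4]. Reflections and cut-offs play a similar role in sign-changing transmission problems [5].

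Test functions that vary slowly in $\log r$ are familiar from sharpness proofs for Hardy's inequality. The use in Section 6 of high powers of a holomorphic function with modulus one on part of the boundary is a classical device of Carleman.
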